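\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\bar\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Classification of Wintgen Ideal Submanifolds\\ with M\"obius Form of Constant Length}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wintgen ideal submanifolds are the equality case of the DDVV inequality. We prove that in dimension $m\ge3$ and any codimension, if the M\"obius form of such a submanifold has constant length, then it vanishes, and we list all these submanifolds. The result is local, and it replaces M\"obius homogeneity by the constancy of a single function. Besides the homogeneous examples, the list contains non-homogeneous families with arbitrarily many parameters, whose moduli we determine. We also classify the M\"obius homogeneous Wintgen ideal surfaces in every codimension, which had been done in codimension at most three.
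\end{abstract}

\section{Introduction}

Once the most symmetric members of a class of submanifolds are known, one wants to know how much of the symmetry was needed to find them. Homogeneity makes every scalar invariant constant. In this paper we show that Wintgen ideal submanifolds of dimension at least three can be classified as soon as one such invariant is constant.

The DDVV inequality bounds the sum of the scalar curvature and the normal scalar curvature of a submanifold in a real space form in terms of its mean curvature. It was conjectured in \cite{DDVV} and proved in \cite{GT,Lu}. The equality case is described in \cite{GT}.

\begin{Definition}
A submanifold $f:M^m\to\mathbb{Q}^{m+p}(c)$ is \emph{Wintgen ideal} if the DDVV inequality is an equality everywhere. Equivalently, at each non-umbilical point there are orthonormal covectors $\theta_1,\theta_2$ and orthonormal normal vectors $n_1,n_2$ for which the trace-free second fundamental form is
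\begin{equation}\label{def}
II^\circ=\mu_0\left[2\theta_1\theta_2\,n_1+(\theta_1^2-\theta_2^2)\,n_2\right].
\end{equation}
\end{Definition}

This condition is M\"obius invariant. An umbilic-free submanifold carries a M\"obius metric $g$ and a normal-valued $1$-form $\Phi$, the M\"obius form (see Section~2). A submanifold is \emph{M\"obius homogeneous} if it is an orbit of a Lie subgroup of the M\"obius group; then $|\Phi|$ is constant. Our manifolds are connected, and M\"obius equivalence is understood after including the ambient spaces in a common larger sphere.

Li, Ma, Wang and Xie \cite{LMWX} studied the M\"obius homogeneous Wintgen ideal submanifolds with $m\ge3$. They completed the classification in \cite{XLMW}, adding examples from real representations of $SU(2)$ which are absent from the list in \cite{LMWX}. Xie \cite{Xie} considered the condition $\Phi=0$ and gave a classification in codimension two. The case $m=2$ was left open in \cite{LMWX}. Wang and Xie settled it in $S^4$ \cite{WX4}, and recently in $S^5$ \cite{WX5}.

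The following examples occur in our classification.

\begin{Example}\label{exV}
The Veronese surface $\psi_k:S^2\to S^{2k}$ is given by an orthonormal basis of the spherical harmonics of degree $k$. For $k\ge2$ it is minimal, Wintgen ideal and umbilic-free.
\end{Example}

\begin{Example}\label{exF}
Let $r_k>0$ and $\theta_k\in\R$, $1\le k\le l$, satisfy $\sum r_k^2=1$ and $\sum r_k^2e^{2i\theta_k}=0$. Then
\begin{equation}\label{flat}
(x,y)\mapsto\big(r_ke^{i(x\cos\theta_k+y\sin\theta_k)}\big)_{1\le k\le l}\in S^{2l-1}\subset\CC^l
\end{equation}
is a flat minimal surface. It is Wintgen ideal exactly when $\sum r_k^2e^{4i\theta_k}=0$.
\end{Example}

\begin{Example}\label{exH}
For $d\ge2$ put $Z_d(z_0,z_1)=\big(\binom dk^{1/2}z_0^{d-k}z_1^k\big)_{0\le k\le d}$ and $Z_d(z)=Z_d(1,z)$. Let $\mathcal B_d$ be the set of complex symmetric matrices $S$ of size $d+1$ and operator norm at most $1$ such that
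\[
(z-\zeta)^6\quad\text{divides}\quad P_S(z,\zeta)=Z_d(z)^tS\,Z_d(\zeta).
\]
For $S\in\mathcal B_d$ there is a complex $(n+1)\times(d+1)$ matrix $U$, for some $n$, with $U^*U=I$ and $U^tU=S$. It is unique up to a real orthogonal transformation, and
\[
x_S=\sqrt2\,\re(UZ_d):S^3\subset\CC^2\longrightarrow S^n
\]
is a minimal Wintgen ideal immersion (see Section~4). For $S=0$ it is the Hopf bundle over the Veronese curve in $\CC P^d$.
\end{Example}

\begin{Example}
For $r<m$, the $m$-dimensional cone over $u:M^r\to S^{r+p}$ is the map $(t,y,x)\mapsto(y,tu(x))\in\R^{m+p}$ on $\R^+\times\R^{m-r-1}\times M^r$. For $r=m$ the cone means $u$ itself.
\end{Example}

Here is the main theorem.

\begin{Theorem}\label{main}
Let $f:M^m\to\R^{m+p}$, $m\ge3$, be an umbilic-free Wintgen ideal submanifold. The following are equivalent.
\begin{itemize}
\item[(a)] The length $|\Phi|$ of the M\"obius form is constant.
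\item[(b)] $\Phi=0$.
\item[(c)] Locally $f$ is M\"obius equivalent to the cone over
\begin{itemize}
\item[(i)] a Veronese surface $\psi_k$ with $k\ge2$,
\item[(ii)] a Wintgen ideal surface of Example~\ref{exF}, or
\item[(iii)] an immersion $x_S$ with $d\ge2$ and $S\in\mathcal B_d$.
\end{itemize}
\end{itemize}
For $m\ge4$ they are also equivalent to
\begin{itemize}
\item[(d)] The M\"obius metric is locally homogeneous as a Riemannian metric.
\end{itemize}
\end{Theorem}

This class is much larger than the homogeneous one. The group $U(2)$ acts on $\CC^{d+1}$ so that $Z_d$ is equivariant, and on $\mathcal B_d$ by $S\mapsto\gamma^tS\gamma$. Let $\Gamma$ be the group generated by $U(2)$ and complex conjugation.

\begin{Theorem}\label{moduli}
Fix $m\ge3$. The cones over $x_S$ and $x_{S'}$, where $S\in\mathcal B_d$ and $S'\in\mathcal B_{d'}$, have M\"obius equivalent open parts if and only if $d=d'$ and $S'\in\Gamma\cdot S$. The cone over $x_S$ is M\"obius homogeneous, or locally so, if and only if $P_S$ is a constant multiple of $(z-\zeta)^d$.
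\end{Theorem}

One has $\mathcal B_d=\{0\}$ for $d\le5$, while for $d\ge6$ it is a convex body of real dimension $(d-4)(d-5)$. So each $d\ge7$ gives non-homogeneous examples depending on at least $(d-4)(d-5)-4$ parameters. The cones in (i) and (ii) are homogeneous. Thus the two theorems contain a classification of the homogeneous case, which is due to \cite{LMWX,XLMW}.

For surfaces (a) does not imply (b), even under homogeneity (Remark~\ref{rem2}). We settle the homogeneous case in all codimensions.

\begin{Theorem}\label{surf}
A Wintgen ideal surface in $S^n$ is an open part of a M\"obius homogeneous surface if and only if it is M\"obius equivalent to an open part of one of the following. Here $r_k\ge0$, $a_k\in\CC$, $p_j=\sum_kr_k^2a_k^j$, and constant maps are excluded.
\begin{itemize}
\item[(i)] $(r_1\psi_1,\dots,r_l\psi_l)$ on $S^2$, with $\sum r_k^2=1$.
\item[(ii)] $z\mapsto\big(2\re(\ell z),\,r_1e^{2i\re(a_1z)},\dots,r_le^{2i\re(a_lz)}\big)\in\R^2\times\CC^l$ on $\CC$, with $\ell\in\CC^2$, $p_2=-(\ell_1^2+\ell_2^2)$ and $p_4=0$.
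\item[(iii)] $z\mapsto e^{2\re(bz)}\big(r_1e^{2i\re(a_1z)},\dots,r_le^{2i\re(a_lz)}\big)\in\CC^l$ on $\CC$, with $b\in\CC\setminus\{0\}$, $\sum r_k^2=1$, $p_2=-b^2$ and $p_4=b^4$.
\end{itemize}
\end{Theorem}

We now describe the proofs and the plan of the paper.

Section~2 recalls M\"obius submanifold theory and two theorems of Bryant and Calabi. In Section~3 we write the structure equations on the surface over which a Wintgen ideal submanifold fibers. This fibration by spheres and the first vectors of the frame are due to Ma and Xie \cite{MX}, and frame sequences of this kind are the method of \cite{XLMW}. We derive the formulas we need.

Section~4 treats the examples and proves Theorem~\ref{moduli}. The description of constantly curved curves in the hyperquadric by symmetric matrices and their singular values is taken from Chi, Xie and Xu \cite{CXX}.

The main new point is the implication (a)$\Rightarrow$(b). In Section~5 we show that (a) reduces $f$ to a minimal surface or a holomorphic curve. If $\Phi\ne0$, its Gauss curvature is $c-\lambda/r^2$ for a distance function $r$. In Section~6 we prove that no such surface exists, even locally. To do this we continue it analytically towards $r=0$ and blow it up there.

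Section~7 completes the proof of the main theorem, and Section~8 deals with surfaces.

\section{Submanifold theory in M\"obius geometry}

We follow Wang \cite{Wang}, with the normalization of \cite{MX}; this changes $g$ and $|\Phi|$ only by constant factors. The inner product of the Lorentz space $\R^{m+p+2}_1$ is extended complex bilinearly. For an umbilic-free $f:M^m\to\R^{m+p}$ put
\[
Y=\rho\Big(\frac{1+|f|^2}2,\frac{1-|f|^2}2,f\Big),\qquad\rho^2=\tfrac14|II^\circ|^2,\qquad g=\ip{dY}{dY}.
\]
M\"obius transformations act on $Y$ by Lorentz transformations. Let $\{E_i\}$ be a $g$-orthonormal frame with dual frame $\{\omega_i\}$, and let $Y_i=E_i(Y)$. The orthogonal complement $\mathcal N$ of $\Span\{Y,Y_i,\Delta Y\}$ is the M\"obius normal bundle. An orthonormal frame $\{\xi_\gamma\}$ of $\mathcal N$ satisfies
\begin{equation}\label{dxi}
d\xi_\gamma=-\sum_iC^\gamma_i\omega_iY-\sum_{i,j}B^\gamma_{ij}\omega_iY_j+\sum_\delta\theta_{\gamma\delta}\xi_\delta .
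\end{equation}
Here $\Phi=\sum C_i^\gamma\omega_i\xi_\gamma$ is the M\"obius form. The M\"obius second fundamental form $B=\sum B^\gamma_{ij}\omega_i\otimes\omega_j\,\xi_\gamma$ has the components of $II^\circ$ divided by $\rho$. With $(A_{ij})$ the Blaschke tensor, the Codazzi and Gauss equations are
\begin{gather}
(\nabla_ZB)(X,X')-(\nabla_{X'}B)(X,Z)=g(X,X')\Phi(Z)-g(X,Z)\Phi(X'),\label{codazzi}\\
R_{ijkl}=\sum_\gamma(B^\gamma_{ik}B^\gamma_{jl}-B^\gamma_{il}B^\gamma_{jk})+\delta_{ik}A_{jl}+\delta_{jl}A_{ik}-\delta_{il}A_{jk}-\delta_{jk}A_{il}.\label{gauss}
\end{gather}

We shall use two classical results, both of them local. The space $\CC P^n$ always has holomorphic sectional curvature $4$.

\begin{Theorem}[Bryant \cite{Br}]\label{bryant}
A minimal surface of constant Gauss curvature in $\R^n$ or $\mathbb H^n$ is totally geodesic. In $S^n$ it is congruent to an open part of some $\psi_k$, $k\ge1$, or of a surface \eqref{flat}.
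\end{Theorem}

\begin{Theorem}[Calabi \cite{Ca}]\label{calabi}
If an immersed holomorphic curve in $\CC P^n$ has constant Gauss curvature, then this constant is $4/d$ for a positive integer $d$, and the curve is an open part of $[UZ_d]$ with $U^*U=I$.
\end{Theorem}

\section{M\"obius invariants of Wintgen ideal submanifolds}

Let $f$ be Wintgen ideal and umbilic-free, with $m\ge3$. By \eqref{def} we can choose frames with
\[
B=\re(\ph^2\xi),\qquad\ph=\omega_1+i\omega_2,\qquad\xi=\xi_2-i\xi_1 .
\]
Let $\D=\Span\{E_1,E_2\}$, so that $\D^\perp=\ker\ph$ is the kernel of $B$.

\begin{Lemma}\label{Phi}
Let $V\in\D$ be the mean curvature vector of the distribution $\D^\perp$ in $(M,g)$. Then $\Phi=B(V,\cdot)$. In particular $|\Phi|^2=2|V|^2$.
\end{Lemma}

\begin{proof}
Let $E$ be a unit section of $\D^\perp$. Then $(\nabla_ZB)(E,X)=-B(\nabla_ZE,X)$ and $(\nabla_ZB)(E,E)=0$. Taking $X=X'=E$ and $Z\in\D$ in \eqref{codazzi} gives $\Phi(Z)=B(\nabla_EE,Z)$. Averaging over an orthonormal frame of $\D^\perp$ proves the formula on $\D$.

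For $Z=E$ and $X,X'\in\D$, \eqref{codazzi} reads
\[
(\nabla_EB)(X,X')+B(\nabla_{X'}E,X)=g(X,X')\Phi(E).
\]
So $\ph(\nabla_{X'}E)\ph(X)$ is symmetric in $X,X'$, and hence is a multiple of $\ph(X)\ph(X')$. Both terms on the left are therefore trace-free on $\D$, and $\Phi(E)=0$.
\end{proof}

Define
\[
\eta=Y_1-iY_2+\overline{\ph(V)}\,Y,\qquad W=\big(\mathcal N\oplus\Span\{\re\eta,\im\eta\}\big)^\perp .
\]
The vectors $\eta,\xi$ are isotropic and $\ip\eta{\bar\eta}=\ip\xi{\bar\xi}=2$. The bundle $W$ is Lorentzian of rank $m$ and contains $Y$. From now on $\nabla$ denotes the connection on $W^\CC$ obtained by projecting $d$.

\begin{Proposition}
There are real $1$-forms $\tau,\alpha$ and $\beta=\alpha+\tau$, sections $w,v$ of $W^\CC$, and a $1$-form $\Xi$ with values in $\Span_\CC\{\xi_3,\dots,\xi_p\}$ such that
\begin{equation}\label{str}
\begin{aligned}
d\ph&=i\tau\wedge\ph,& d\xi&=i(\alpha-\tau)\xi-\bph\,\eta+\Xi,\\
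d\eta&=i\alpha\,\eta+\ph\,\xi-\bph\,w,\qquad&\nabla w&=i\beta\,w+\bph\,v,
\end{aligned}
\end{equation}
and, for every section $X$ of $W^\CC$,
\begin{equation}\label{dX}
dX=\nabla X+\tfrac12\ip X{\bar w}\,\ph\,\eta+\tfrac12\ip Xw\,\bph\,\bar\eta .
\end{equation}
Put $a=\ip w{\bar w}$ and $Q=\ip ww$. For a real function $K$ one has
\begin{gather}
i\,d\tau=-\tfrac K2\,\ph\wedge\bph,\qquad i\,d\alpha=\big(\tfrac a2-1\big)\ph\wedge\bph,\label{curv}\\
\nabla v\equiv i(\beta+\tau)v+\ph\Big[\big(1+\tfrac K2-a\big)w+\tfrac Q2\,\bar w\Big]\pmod{\bph}.\label{dv}
\end{gather}
Moreover
\begin{equation}\label{length}
|\ip Yw|=1,\qquad|\ip Yv|=|V|.
\end{equation}
\end{Proposition}

\begin{proof}
Since $\ip{B(X,X')}\xi=\bph(X)\bph(X')$, Lemma~\ref{Phi} and \eqref{dxi} give $d\xi=i\theta\xi-\bph\eta+\Xi$ with $\theta$ real. They also show that $d\xi_\gamma$ has values in $\mathcal N$ for $\gamma\ge3$. Differentiating inner products, we get $d\eta=i\alpha\eta+\ph\xi+\chi$ with $\alpha$ real and $\chi$ valued in $W^\CC$.

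The $\eta$-component of $d^2\xi=0$ is the conjugate of $d\ph=i\tau\wedge\ph$, where $\tau=\alpha-\theta$. Its $W$-component is $\bph\wedge\chi=0$. So $\chi=-\bph w$, which gives \eqref{dX}. The $W$-component of $d^2\eta=0$ is $\bph\wedge(\nabla w-i\beta w)=0$, which defines $v$. Its $\eta$-component is the formula for $d\alpha$. The real form $d\tau$ satisfies $d\tau\wedge\ph=0$, so it is a multiple of $\ph\wedge\bph$. Next,
\begin{equation}\label{dw}
dw=i\beta w+\bph v+\tfrac a2\ph\eta+\tfrac Q2\bph\bar\eta ,
\end{equation}
and the $W$-component of $d^2w=0$ is
\[
i\,d\beta\,w-\bph\wedge\big(\nabla v-i(\beta+\tau)v\big)+\tfrac12\ph\wedge\bph\,(aw-Q\bar w)=0 .
\]
With \eqref{curv} this is \eqref{dv}.

Finally, $\ip Y{d\eta}=-\ip{dY}\eta=-\bph$ gives $\ip Yw=1$. On $\D$ we have $\nabla Y=dY-\re(\ph\eta)=-\re(\ph(V)\bph)Y$. The real part of $d\ip Yw=0$ on $\D$ then gives $\ip Yv=\ph(V)$.
\end{proof}

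By \eqref{str} and \eqref{dX}, $\D^\perp$ is integrable, and $|\ph|^2$, $\CC\eta$ and $W$ descend to the local leaf space $\Sigma$. Formulas \eqref{str}--\eqref{dw} keep their form under
\begin{equation}\label{gauge}
(\ph,\eta,\xi,w,v)\mapsto\big(e^{it_1}\ph,\ e^{it_2}\eta,\ e^{i(t_2-t_1)}\xi,\ e^{i(t_1+t_2)}w,\ e^{i(2t_1+t_2)}v\big)
\end{equation}
for real functions $t_1,t_2$. So we may assume that $\ph$ and $\eta$ are defined on $\Sigma$. By \eqref{str} the same then holds for $\xi,w,v,\tau,\alpha$. We give $\Sigma$ the complex structure in which $\ph$ has type $(1,0)$. The function $K$ is the Gauss curvature of $|\ph|^2$. The line $\CC w$ and the complex structure are M\"obius invariant up to simultaneous conjugation, which corresponds to reversing the orientation of $\D$.

\section{Wintgen ideal cones and their moduli}

The cone over $u:M^r\to S^{r+p}$ has the light-cone lift
\begin{equation}\label{cone}
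(y,u):\mathbb H^{m-r}\times M^r\to\R^{m-r+1}_1\oplus\R^{r+p+1},
\end{equation}
where $y$ is the position vector of the hyperboloid \cite[Section~4]{LMWX}. For $r=m$, $\mathbb H^0$ is a point.

\begin{Lemma}\label{conelemma}
Let $u$ be minimal and Wintgen ideal, with $|II_u|$ a non-zero constant. Then the cone over $u$ is Wintgen ideal with $\Phi=0$, and its M\"obius metric is $\frac14|II_u|^2$ times the product metric of $\mathbb H^{m-r}\times M^r$.
\end{Lemma}

\begin{proof}
The cone is minimal with second fundamental form $t\,II_u$ (take $t=1$ if $r=m$). So it is Wintgen ideal and $Y=\frac12|II_u|\,(y,u)$. For an orthonormal normal frame $\{n_\gamma\}$ of $u$, the vectors $\xi_\gamma=(0,n_\gamma)$ are orthogonal to $Y$, $dY$ and $\Delta Y$. Their derivatives lie in $\mathcal N\oplus dY(TM)$, so $\Phi=0$ by \eqref{dxi}.
\end{proof}

Consider now Example~\ref{exH}. By Takagi's factorization, a symmetric matrix of norm at most $1$ can be written $S=T^t\diag(\cos2t_k)T$ with $T$ unitary. Then
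\[
U=\begin{pmatrix}\diag(\cos t_k)\\ i\diag(\sin t_k)\end{pmatrix}T
\]
satisfies $U^*U=I$ and $U^tU=S$. These two equations determine all inner products among the columns of $\re U$ and $\im U$, which gives the uniqueness of $U$.

The polynomial $P_S$ is symmetric, so it vanishes to even order along $z=\zeta$. Hence $(z-\zeta)^6$ divides it if and only if $\partial_z^j\partial_\zeta^kP_S=0$ on $z=\zeta$ for all $j,k\le2$. Thus, whenever $U^*U=I$,
\begin{equation}\label{isotropy}
U^tU\in\mathcal B_d\iff\Span\{UZ_d,UZ_d',UZ_d''\}\text{ is totally isotropic for all }z .
\end{equation}
Apart from the norm bound, $P_S/(z-\zeta)^6$ is an arbitrary symmetric polynomial of degree at most $d-6$ in each variable. This gives the dimension of $\mathcal B_d$ stated in the introduction.

\begin{Proposition}\label{xS}
For $S\in\mathcal B_d$, the map $x_S$ is a minimal Wintgen ideal immersion with $|II|^2=8(d-1)/d$. Its induced metric is $SU(2)$-invariant and depends only on $d$.
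\end{Proposition}

\begin{proof}
Let $e_0=\sqrt2\,UZ_d$, $e_1$, $e_2$ be the first Hermitian Frenet vectors of the curve $[UZ_d]$, taken of length $\sqrt2$ and defined locally on $S^3$. Then
\[
de_0=i\alpha_0e_0+\psi e_1,\qquad de_1=-\bar\psi e_0+i\alpha_1e_1+\kappa\psi e_2 ,
\]
where $\alpha_0,\re\psi,\im\psi$ form a coframe and $4-2|\kappa|^2=4/d$ is the curvature of the curve. These equations are those of $Z_d$ itself, since $U^*U=I$. By \eqref{isotropy}, the six real and imaginary parts of $e_0,e_1,e_2$ are orthonormal. Now $dx_S=-\alpha_0\im e_0+\re(\psi e_1)$. So the metric is $\alpha_0^2+|\psi|^2$, and the second fundamental form in the sphere is $\re(\kappa\psi^2e_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli}]
If $S'\in\Gamma\cdot S$, the uniqueness of $U$ shows that $x_S$ and $x_{S'}$ are congruent after a reparametrization.

Conversely, comparison of the Frenet equations with \eqref{str} shows that for the cone over $x_S$ the vectors $\xi,\eta,w$ are proportional to $e_2,e_1,e_0$. Suppose that a Lorentz transformation $T$ identifies open parts of two cones. After replacing $U'$ by $\bar U'$ if necessary, we have
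\[
TUZ_d(z)=h(z)\,U'Z_{d'}(\gamma(z))
\]
for a function $h$ and a local holomorphic isometry $\gamma$ between the two curves. Hence $d=d'$, and $\gamma$ is induced by an element of $SU(2)$, again written $\gamma$. So $TUZ_d=h_1U'\gamma Z_d$, where $h_1$ is holomorphic of modulus one and therefore constant. Absorbing $h_1$ into $\gamma\in U(2)$ gives $TU=U'\gamma$, and $S=\gamma^tS'\gamma$.

If the cone is locally homogeneous, this argument shows that the stabilizer of $S$ in $\Gamma$ has an open orbit in $\CC P^1$. Its identity component then maps onto $PU(2)$ and so contains $SU(2)$. By Schur's lemma, the $SU(2)$-invariant bilinear forms on $\CC^{d+1}$ are the multiples of the one with polynomial $(z-\zeta)^d$. Conversely, if $S$ is $SU(2)$-invariant, then $x_S$ is equivariant by the uniqueness of $U$, and \eqref{cone} shows that the cone is homogeneous.
\end{proof}

\section{The reduction to minimal surfaces and holomorphic curves}

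In this section $m\ge3$ and $s=|V|=|\Phi|/\sqrt2$ is constant.

\begin{Proposition}\label{vw}
There is a function $\sigma$ on $\Sigma$ with $v=\sigma w$ and $|\sigma|=s$.
\end{Proposition}

\begin{proof}
Each leaf of $\D^\perp$ is immersed by $[Y]$ into the $(m-2)$-sphere of null lines of the corresponding fiber of $W$. So by \eqref{length} the quadratic form $|\ip yv|^2-s^2|\ip yw|^2$ vanishes on an open part of the light cone of that fiber. Since $m\ge3$, this cone is irreducible. Therefore
\begin{equation}\label{quad}
|\ip yv|^2-s^2|\ip yw|^2=\mu\ip yy\qquad(y\in W)
\end{equation}
for a function $\mu$ on $\Sigma$. In polarized form, for all $y\in W^\CC$,
\begin{equation}\label{pol}
\ip yv\bar v+\ip y{\bar v}v-s^2\big(\ip yw\bar w+\ip y{\bar w}w\big)=2\mu y .
\end{equation}
If $s=0$, the left side has rank at most two, so $\mu=0$ and $v=0$. Assume $s>0$.

\medskip
\noindent{\bf Claim 1:} $\mu=0$.

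Otherwise restrict to an open set where $\mu\ne0$. Both indices of inertia of the left side of \eqref{quad} are at most two, so $m=3$. By \eqref{pol} the vectors $w,\bar w,v,\bar v$ span $W^\CC$. In particular $w$ and $v$ are independent. Let $e$ span the line in $W^\CC$ orthogonal to both. Then \eqref{pol} gives
\begin{equation}\label{e}
\ip e{\bar v}v-s^2\ip e{\bar w}w=2\mu e .
\end{equation}
Thus $e$ lies in the plane $\Pi=\Span\{w,v\}=e^\perp$, and $e$ is isotropic. Note that $\Pi\ne\bar\Pi$.

Suppose that $Q\ne0$ on an open set. There $\Pi=\Span\{e,w\}$. Since $\ip{\nabla e}e=0$ and $\ip{\nabla e}w=-\ip e{\nabla w}=0$, the line $\CC e$ is parallel, and so is $\Pi$. By \eqref{dv} this gives $\bar w\in\Pi$. Hence $\CC w=\Pi\cap\bar\Pi$ is parallel, which contradicts the independence of $w$ and $v$.

So $Q=0$. As $W^\CC$ contains no totally isotropic plane, we may take $e=w$. Then \eqref{e} gives $\ip w{\bar v}=0$ and $2\mu=-s^2a$. The vectors $\re w,\im w$ are orthogonal with the same non-zero square $a/2$, so $a>0$. Since $v$ is orthogonal to both, $v=\sigma t$ with $t$ real and $\ip tt=-1$. Taking $y=t$ in \eqref{quad} gives $|\sigma|^2=s^2a/2$.

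Now $da=2\re(\ip v{\bar w}\bph)=0$. By \eqref{dv}, the coefficient of $\ph$ in $d\ip v{\bar w}=0$ is
\[
\big(1+\tfrac K2-a\big)a-|\sigma|^2=0 .
\]
Thus $K$ is constant. From \eqref{dX} and $\ip{\nabla t}w=-\ip t{\nabla w}=\sigma\bph$ we get
\[
dt=\tfrac2a\re(\bar\sigma\ph w).
\]
So $t$ is an immersion into hyperbolic space with induced metric $s^2|\ph|^2$, of constant curvature. By \eqref{dw} its second fundamental form is $\re(\bar\sigma\ph^2\eta)$, which is trace-free and non-zero. This contradicts Theorem~\ref{bryant} and proves Claim~1.

\medskip
By unique factorization of polynomials, \eqref{quad} now shows that at each point $v\in\CC w$ or $v\in\CC\bar w$.

\medskip
\noindent{\bf Claim 2:} $v\in\CC w$ everywhere.

Otherwise there is an open set on which $w,\bar w$ are independent and $v=\sigma\bar w$, with $|\sigma|=s$. There $\nabla v=(d\sigma-i\beta\sigma)\bar w+s^2\ph w$. Put $\kappa=Q/(2\sigma)$. Comparing with \eqref{dv}, and using that $d\sigma/\sigma$ is imaginary, we find
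\begin{equation}\label{B1}
\tfrac K2=a-1+s^2,\qquad\frac{d\sigma}\sigma-i(2\beta+\tau)=\kappa\ph-\bar\kappa\bph .
\end{equation}
By \eqref{str}, $da=2\re(\bar\sigma Q\ph)$ and $dQ=2i\beta Q+2\sigma a\bph$. Hence
\begin{equation}\label{B2}
da=4s^2\re(\kappa\ph),\qquad d\kappa+i\tau\kappa=-\kappa^2\ph+(a+|\kappa|^2)\bph ,
\end{equation}
and so $d|\kappa|^2=2a\re(\kappa\ph)$. By \eqref{curv} and \eqref{B2}, the exterior derivative of the second equation in \eqref{B1} is $a-2-\frac32K=2(a+|\kappa|^2)$. That is,
\[
4a+2|\kappa|^2=1-3s^2 .
\]
Differentiating this gives $(4s^2+a)\re(\kappa\ph)=0$. On an open set where $\kappa\ne0$ the function $a$ would be constant, contrary to \eqref{B2}. So $\kappa=0$. Then $Q=0$, and $a=0$ by \eqref{B2}. Thus $\re w,\im w$ span a totally null plane in a Lorentz space, which is impossible.

This proves Claim~2, and $|\sigma|=s$ follows from \eqref{length}.
\end{proof}

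\begin{Proposition}\label{red}
Near a point where $\dim\Span\{w,\bar w\}$ is locally constant there are a function $R>0$ on $\Sigma$ and an immersion $u$ of $\Sigma$, whose induced metric $g_0=R^2|\ph|^2$ and Gauss curvature $K_0$ satisfy
\begin{equation}\label{key}
K_0=c-\frac2{R^2},\qquad|dR|_{g_0}=s .
\end{equation}
They are as follows.
\begin{itemize}
\item[(I)] If the dimension is one, then $c\in\{0,\pm1\}$ and $u$ is a minimal Wintgen ideal surface in a real space form of curvature $c$. If $c=1$, then $f$ is locally M\"obius equivalent to the cone over $u$.
\item[(II)] If the dimension is two, then $c=4$ and $u=[w]$ is a holomorphic curve in $\CC P^{p+3}$ with totally isotropic second osculating spaces. Locally $f$ is M\"obius equivalent to the cone over the union of the unit circles of the planes $\Span\{\re w,\im w\}$.
\end{itemize}
\end{Proposition}

\begin{proof}
(I) By \eqref{gauge} we may take $w$ real. Then $\nabla w=\vartheta w$, where $\vartheta=i\beta+\sigma\bph$ is real. Thus $\vartheta=\re(\sigma\bph)$ and $\vartheta+i\beta=\bar\sigma\ph$. We have $dw=\vartheta w+a\re(\ph\eta)$, and the $W$-component of $d^2w=0$ gives $d\vartheta=0$.

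Write $\vartheta=dR/R$ and $w=Rx$. Then $|dR|_{g_0}=s$ and $\nabla x=0$. After scaling $R$, the constant $c=\ip xx$ is $0$ or $\pm1$. By \eqref{str} and \eqref{dX},
\[
dx=cR\re(\ph\eta),\qquad d(R\ph\eta)=R^2\,\ph\wedge\bph\;x .
\]
The last form is imaginary, so locally $R\re(\ph\eta)=du$.

If $c\ne0$, take $u=cx$. For $c=-1$ it lies in a hyperbolic space. For $c=1$, the Lorentzian bundle $L=W\cap x^\perp$ is a fixed subspace by \eqref{dX}, and $u$ lies in the unit sphere of the Euclidean space $L^\perp$. If $c=0$, then $x$ is a constant null vector, and we regard $u$ as a map into the Euclidean space $x^\perp/\R x$.

In each case the induced metric is $g_0$, and by \eqref{str} the second fundamental form is $R\re(\ph^2\xi)$. The Gauss equation gives \eqref{key}. If $c=1$, then $W=L\oplus\R u$ and $|\ip Yu|=1/R$. After a change of sign of $u$, the vector $RY$ therefore has the form \eqref{cone}.

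(II) Here $\nabla v$ has values in $\CC w$, so $Q=0$ by \eqref{dv}. The independent vectors $\re w,\im w$ are then orthogonal with equal squares, so $a>0$. Put $R=\sqrt{a/2}$. Then
\[
dR/R=\re(\sigma\bph),\qquad dw=(i\beta+\sigma\bph)w+R^2\ph\eta .
\]
By \eqref{dX}, $L=W\cap\{w,\bar w\}^\perp$ is a fixed Lorentzian subspace of dimension $m-2$. So $[w]$ is a holomorphic curve in the projective space of $L^\perp\otimes\CC$, with induced metric $g_0$. Its first Frenet vectors are $w/R,\eta,\xi$, and they span a totally isotropic space. Since $d(w/R)\equiv R\ph\eta$ modulo $w$, and $d\eta\equiv\ph\xi$ modulo $w,\eta$, the Gauss equation gives $K_0=4-2/R^2$. Finally $W=L\oplus\Span\{\re w,\im w\}$, and the second component of $RY$ is a unit vector. So $RY$ again has the form \eqref{cone}.
\end{proof}

\section{The vanishing of the M\"obius form}

We show that \eqref{key} is impossible when $s>0$. In this section an \emph{admissible} immersion is an isometric minimal immersion of a surface into the simply connected space form $\mathbb Q^n(c)$, $c\in\{0,\pm1\}$, or an isometric holomorphic immersion into $\CC P^n$, in which case we put $c=4$. Such immersions are real analytic and satisfy $|II|^2=2(c-K_0)$.

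Extension results of the following kind go back to Calabi \cite{Ca} for holomorphic immersions, and to Wallach \cite{Wal} for minimal immersions into spheres. We include a proof which also covers hyperbolic space.

\begin{Lemma}\label{ext}
Let $(\Omega,g_0)$ be a simply connected real analytic Riemannian surface. An admissible immersion of a connected open subset extends to an admissible immersion of $\Omega$.
\end{Lemma}

\begin{proof}
For a power series in $z,\zeta$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients. At each point choose a centered isothermal coordinate in which $g_0=2\Lambda(z,\bar z)|dz|^2$ on $|z|\le1$ and $\|\Lambda\|\le\frac12$. On compact subsets of $\Omega$ these discs can be taken of uniform size. We show that every admissible germ $u$ at the center extends to $|z|<\epsilon_0$, for a universal $\epsilon_0>0$. Then $u$ continues along all paths, and the monodromy theorem and the identity theorem finish the proof.

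Let $J$ be the operator $z^j\zeta^k\mapsto z^{j+1}\zeta^{k+1}/((j+1)(k+1))$, of norm one. We complexify $u$ by replacing $\bar z$ with $\zeta$.

If $c=0$, then $u_z$ is holomorphic and $|u_z|^2=\Lambda$. If $c=4$, we may write $u=[Z]$ with $Z=(1,Z_1,\dots,Z_n)$ holomorphic and $Z_j(0)=0$, and then $|Z|^2=\exp(2J\Lambda)$. In both cases the coefficients of $(z\zeta)^k$ show that the Taylor coefficients of $u_z$, or of $Z$, are bounded.

Let $c=\pm1$. Then $\ip uu=c$ and $u_{z\zeta}=-c\Lambda u$. The operator $\mathcal K(h)=-cJ(\Lambda h)$ has norm at most $\frac12$. For $j\ge0$ put
\[
e_j=(1-\mathcal K)^{-1}z^j,\qquad e_{-j}=(1-\mathcal K)^{-1}\zeta^j .
\]
These solve the same linear equation as $u$, and $\|e_{\pm j}\|\le2$. Moreover $e_j-z^j$ is divisible by $z^{j+1}\zeta$, and $e_{-j}-\zeta^j$ by $z\zeta^{j+1}$. A formal solution is determined by its restrictions to the two axes. So $u=\sum_{j\in\mathbb Z}a_je_j$ formally, with vectors $a_{-j}=\bar a_j$.

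For $k\ge1$, the coefficients of $z^k$ and of $(z\zeta)^k$ in $\ip uu=c$ give
\[
2\ip{a_k}{a_0}=-\sum_{0<j<k}\ip{a_j}{a_{k-j}},\qquad
2\ip{a_k}{\bar a_k}=-\sum_{|i|,|j|<k}\gamma^k_{ij}\ip{a_i}{a_j},
\]
where $\gamma^k_{ij}$ is the coefficient of $(z\zeta)^k$ in $e_ie_j$, so that $|\gamma^k_{ij}|\le4$. The form $|X|^2=\ip X{\bar X}+(1-c)|\ip X{a_0}|^2$ is positive definite, with $|a_0|=1$ and $|\ip X{X'}|\le|X||X'|$. Consequently
\[
|a_k|\le3\sum_{0\le j<k}|a_j|+\sum_{0<j<k}|a_j||a_{k-j}| .
\]
Thus $\sum_{k\ge1}|a_k|t^k$ is majorized by the solution $F$ of
\[
F=\frac{3t(1+F)}{1-t}+F^2,\qquad F(0)=0,
\]
which is analytic near $0$ by the implicit function theorem. On the unit bidisc $|e_j|\le2|z|^j$ and $|e_{-j}|\le2|\zeta|^j$. So the series for $u$ converges on a bidisc of universal radius.
\end{proof}

\begin{Proposition}\label{nonex}
No admissible immersion has Gauss curvature $K_0=c-\lambda/r^2$, where $\lambda>0$ is a constant and $r$ is a positive function with $|dr|=1$.
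\end{Proposition}

\begin{proof}
Suppose that there is one. The metric and $r$ are real analytic. In Fermi coordinates along a level curve $r=r_0$, with arc length $y$ in an interval $I$,
\[
g_0=dr^2+G^2dy^2,\qquad G_{rr}=\Big(\frac\lambda{r^2}-c\Big)G,\qquad G(r_0,y)=1 .
\]
The linear equation extends $G$ analytically to $(0,\infty)\times I$. Let $\Omega$ be the set of $(r,y)$ such that $G(\cdot,y)>0$ on the closed interval between $r$ and $r_0$. It is open and simply connected. By Lemma~\ref{ext} the immersion extends to $\Omega$, and there
\begin{equation}\label{lap}
|II|^2=\frac{2\lambda}{r^2},\qquad\Delta\log|II|^2=\frac2{r^2}-\frac{2G_r}{rG}.
\end{equation}

\noindent{\bf Step 1:} \emph{$G>0$ on $(0,r_0]\times I$.}

By the Codazzi equation, the $(2,0)$-part of $II$ is a holomorphic quadratic differential with values in the complexified normal bundle. By the Gauss and Ricci equations, the Hermitian bundle of such differentials has curvature bounded by a constant times $1+|II|^2$. The usual inequality for the logarithm of the norm of a holomorphic section gives
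\[
\Delta\log|II|^2\ge-C\,(1+|II|^2)
\]
for a constant $C$. Suppose that $G(\cdot,y)$ has a largest zero $r_1$ in $(0,r_0)$. This zero is simple, so $G_r/G\to+\infty$ as $r\downarrow r_1$. By \eqref{lap} this contradicts the inequality.

\medskip
\noindent{\bf Step 2:} \emph{The behavior as $r\to0$.}

The equation for $G$ has a regular singular point at $r=0$. Its exponents $\nu_-<0$ and $\nu_+>1$ are the roots of $\nu(\nu-1)=\lambda$. Take solutions $G_\pm(r)\sim r^{\nu_\pm}$ with $rG_\pm'/G_\pm\to\nu_\pm$, and write $G=b_-(y)G_-+b_+(y)G_+$.

If $b_-(y_0)\ne0$ for some $y_0$, shrink $I$ around $y_0$. Then $G\to\infty$ and $rG_r/G\to\nu_-$, uniformly in $y$. If $b_-\equiv0$, then $G(r_0,y)=1$ shows that $G$ does not depend on $y$. In that case we replace $I$ by $\R$, using Lemma~\ref{ext} again, and fix any $y_0$.

In both cases $rG_r/G$ tends uniformly to a root $\nu$. Moreover, for small $\epsilon$, the geodesic ball $D_\epsilon$ with center $(\epsilon,y_0)$ and radius $\epsilon/2$ is relatively compact in $\Omega$. The metric $\hat g=\frac12|II|^2g_0=\lambda r^{-2}g_0$ has curvature
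\begin{equation}\label{Khat}
\hat K=\frac1\lambda\Big(cr^2-\lambda-1+\frac{rG_r}G\Big)\longrightarrow-\frac{(\nu-1)^2}\lambda<0\qquad(r\to0),
\end{equation}
uniformly in $y$.

\medskip
\noindent{\bf Step 3:} \emph{The blow-up.}

Multiply the ambient metric by $\epsilon^{-2}$. This leaves $\hat g$ unchanged, and the pointed ambient spaces converge smoothly to a Euclidean space. The ball $D_\epsilon$ becomes a minimal geodesic ball of radius $\frac12$, on which $\frac89\lambda\le|II|^2\le8\lambda$. Hence a neighborhood of its center is a graph over a disc of fixed radius in the tangent plane, with uniform $C^2$ bounds. By elliptic estimates, a subsequence of these graphs converges smoothly on a smaller disc.

The limit is a minimal surface $u$ in a Euclidean space, with $K_0<0$. By \eqref{Khat} its metric $\hat g=-K_0g_0$ has constant negative curvature. But $\frac12\hat g$ is the metric induced by the holomorphic Gauss map $[u_z]$ into a complex projective space. This contradicts Theorem~\ref{calabi}.
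\end{proof}

\begin{Proposition}\label{vanish}
If $m\ge3$ and $|\Phi|$ is constant, then $\Phi=0$.
\end{Proposition}

\begin{proof}
The dimension of $\Span\{w,\bar w\}$ is constant on some open set, where Proposition~\ref{red} applies. If $s>0$, then $r=R/s$ and $\lambda=2/s^2$ contradict Proposition~\ref{nonex}.
\end{proof}

\section{Proof of the main theorem}

The implication (a)$\Rightarrow$(b) is Proposition~\ref{vanish}. By Lemma~\ref{conelemma} and Proposition~\ref{xS}, (c) implies (a) and (d).

Assume (b). Then $v=0$ by Proposition~\ref{vw}, so the lines $\CC w$ and $\CC\bar w$ are parallel. Hence Proposition~\ref{red} applies near every point, and $K_0$ is a constant less than $c$. In case (I), Theorem~\ref{bryant} gives $c=1$, and $u$ is one of the surfaces in (i) or (ii). In case (II), Theorem~\ref{calabi} gives $[w]=[UZ_d]$ with $d\ge2$, and $S=U^tU$ lies in $\mathcal B_d$ by \eqref{isotropy}. The union of circles in (II) is then part of the image of $x_S$. This proves (c).

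Finally, let $m\ge4$ and assume (d). By \eqref{gauss}, the Weyl tensor of $g$ is the Weyl part of the curvature tensor whose only non-zero component, up to symmetries, is $R_{1212}=-2$. So the Weyl operator is scalar on each of $\Lambda^2\D$, $\D\wedge\D^\perp$ and $\Lambda^2\D^\perp$, with non-zero eigenvalues in the ratio
\[
(m-2)(m-3)\;:\;-(m-3)\;:\;2 .
\]
For $m\ge5$ these are distinct, and local isometries preserve $\D$. For $m=4$ the only decomposable elements of the eigenspace $\Lambda^2\D\oplus\Lambda^2\D^\perp$ lie in the two summands, so local isometries preserve the unordered pair $\{\D,\D^\perp\}$. Therefore the length $|V|$ of the mean curvature vector of $\D^\perp$ takes at most two values. By continuity it is constant, and Lemma~\ref{Phi} gives (a). This completes the proof of Theorem~\ref{main}.\qed

\begin{Remark}
For fixed $m$ and $d$, all the cones over $x_S$ have the same M\"obius metric. So a homogeneous M\"obius metric does not force M\"obius homogeneity. We do not decide whether (d) implies (a) when $m=3$, where the Weyl tensor is not available.
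\end{Remark}

\section{M\"obius homogeneous Wintgen ideal surfaces}

Here we argue with subgroups of the Lorentz group, as was done for hypersurfaces in \cite{LMWW}. The argument for positive curvature is the one used for homogeneous $2$-spheres by Ma, Pedit and Wang \cite{MPW}.

\begin{proof}[Proof of Theorem~\ref{surf}]
Let $x$ be a conformal immersion into a Euclidean space. The tangential part of $x_{zz}$ is a multiple of the isotropic vector $x_z$. So $x$ is Wintgen ideal if and only if $\ip{x_{zz}}{x_{zz}}=0$.

For the maps in (i), the quartic differential $\ip{x_{zz}}{x_{zz}}dz^4$ is invariant under the rotations about each point, and so it vanishes. For maps of the form in (ii),
\[
\ip{x_z}{x_z}=\ell_1^2+\ell_2^2+p_2,\qquad\ip{x_{zz}}{x_{zz}}=p_4 .
\]
For maps of the form in (iii), with $\sum r_k^2=1$,
\[
\ip{x_z}{x_z}=|x|^2(b^2+p_2),\qquad\ip{x_{zz}}{x_{zz}}=|x|^2(b^4+2b^2p_2+p_4).
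\]
So the stated conditions say exactly that these maps are conformal and Wintgen ideal. All of them are orbits of groups of similarities. It remains to show that every homogeneous Wintgen ideal surface has one of these forms, with $z$ a conformal coordinate.

The round sphere is (i) with $l=1$, so let the surface be umbilic-free. Restrict the group to the Lorentzian subspace spanned by $Y$, which we denote by $\R^{n+2}_1$. Its Lie algebra $\mathfrak g$ acts by Killing fields of the M\"obius metric. The action is faithful, since an element acting trivially annihilates $Y$. The M\"obius metric has constant curvature. According to its sign, $\mathfrak g$ is a subalgebra of dimension at least two of $\mathfrak{sl}(2,\R)$, of $\mathfrak{so}(3)$, or of the algebra $\mathfrak e(2)$ of plane motions.

\emph{Negative curvature.} There are $X,Z\in\mathfrak g$ with $[X,Z]=Z\ne0$. Then $kZ^k=[X,Z^k]$ has trace zero for all $k\ge1$, so the matrix $Z\in\mathfrak{so}(n+1,1)$ is nilpotent. After a suitable stereographic projection it generates translations of $\R^n$. So the surface is a cylinder over a curve, and $II^\circ$ has values in a line. This contradicts \eqref{def} with $\mu_0\ne0$.

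\emph{Positive curvature.} Here $\mathfrak g=\mathfrak{so}(3)$. The corresponding connected group is compact, so we may assume that the surface is an orbit of an orthogonal representation of $SU(2)$. A point of the orbit is fixed by a circle. The only irreducible real representations in which this circle fixes a non-zero vector are the spaces $\mathcal H_k$ of spherical harmonics, and in each it fixes a line. So the component of the point in an isotypic part $\mathcal H_k\otimes\R^{m_k}$ is a decomposable tensor, whose orbit is $r_k\psi_k$. Removing the constant component by a similarity gives (i).

\emph{Zero curvature.} Now $\mathfrak g$ contains the translation algebra $\mathfrak a\cong\R^2$ of $\mathfrak e(2)$, which is transitive. The orbit map induces an invariant conformal structure on $\mathfrak a$, so there is a linear conformal coordinate $z$.

Being abelian, $\mathfrak a$ preserves a subspace of $\R^{n+2}_1$ of dimension one or two. If this is spacelike, we pass to its complement and repeat. In the end we obtain an invariant timelike or null line. So we may assume that $\mathfrak a$ acts by rotations of $\R^{n+1}$ or by similarities of $\R^n$. In either case it consists of commuting infinitesimal similarities of a Euclidean space.

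If some element has a non-zero dilation part, it has a unique zero, which is fixed by all of $\mathfrak a$. Take this point as the origin. Putting the commuting skew-symmetric parts simultaneously in normal form gives the form (iii), where $a_k=0$ is allowed.

Otherwise the elements are vector fields $Ax+h$ with $A$ skew-symmetric. Choose one for which $\ker A$ is the common kernel $F$ of all the linear parts, and move the origin so that $h\in F$. For any other element $A'x+h'$, commutativity gives $Ah'=A'h=0$, so $h'\in F$. Thus $\mathfrak a$ acts by translations on $F$ and by rotations on $F^\perp$. This gives the form (ii).
\end{proof}

\begin{Remark}\label{rem2}
All three types occur in arbitrarily high codimension. For (ii), take $l\ge2$, $r_k=1$ and $a_k=e^{\pi ik/(2l)}$, and solve for $\ell$. For (iii), take $l\ge3$, any $b\ne0$, $r_k^2=1/l$ and $a_k^2=e^{2\pi ik/l}-b^2$.

In (i) the function $\rho$ is constant, so $\Phi$ is a non-zero multiple of $\nabla^\perp H$ by \cite{Wang}. The Euclidean mean curvature vector $H$ is proportional to $(k(k+1)r_k\psi_k)_k$. If two of the $r_k$ are non-zero, $dH$ is not tangent to the surface, and $|\Phi|$ is a non-zero constant. So the hypothesis $m\ge3$ in Theorem~\ref{main} cannot be dropped.
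\end{Remark}

\end{document}
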